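\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
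\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Stability of finite groups over \\ non-Archimedean fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\oo$ be the ring of integers of a non-Archimedean local field $\K$. A group is $\GL(\oo)$-stable if its almost-representations in $\GL_n(\oo)$ are close to representations, uniformly in $n$. Fournier-Facio proved that finite groups are stable when $\K$ has characteristic $0$, and left open the case of characteristic $p$. We show that in every positive characteristic there are unstable finite groups: no finite group containing $(\Z/p\Z)^4$ is stable. The obstruction comes from deformations of sheaves on projective $3$-space.

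In the other direction, we prove that every finite group with cyclic Sylow $p$-subgroups is stable, with a polynomial estimate. Among non-trivial $p$-groups, this was previously known only for $\Z/2\Z$. We also show that every finite group $G$ becomes stable if the dimension is allowed to grow by a factor of $|G|$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K$ be a non-Archimedean local field with ring of integers $\oo$. For a matrix $A$ over $\K$, write $\| A \| := \max |A_{ij}|$. Given a group $G$ and a map $\varphi : G \to \GL_n(\oo)$, its \emph{defect} and its \emph{distance from homomorphisms} are
$$D(\varphi) := \sup_{g, h \in G} \| \varphi(gh) - \varphi(g)\varphi(h) \|, \qquad d_H(\varphi) := \inf_{\psi} \, \sup_{g \in G} \| \varphi(g) - \psi(g) \|,$$
where $\psi$ runs over the homomorphisms $G \to \GL_n(\oo)$.

\begin{definition}[\cite{FF21}]
The group $G$ is \emph{$\GL(\oo)$-stable} if for every $\varepsilon > 0$ there exists $\delta > 0$ such that, for all $n \geq 1$, every $\varphi : G \to \GL_n(\oo)$ with $D(\varphi) \leq \delta$ satisfies $d_H(\varphi) \leq \varepsilon$.
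\end{definition}

This paper is about finite groups. For a fixed $n$, compactness then provides a suitable $\delta$, so the issue is uniformity in the dimension. In the classical stability problems finite groups are the basic positive examples: they are stable in unitary groups with the operator norm \cite{Kazhdan}, and in permutations \cite{GR}. Fournier-Facio proved that they are also $\GL(\oo)$-stable when $\K$ has characteristic $0$, with $\delta$ linear in $\varepsilon$ \cite{FF21}. \\

That result rests on dividing by the order of the group. In the language of \cite{FF20}, a finite group $G$ is \emph{normed $\K$-amenable} in characteristic $0$: it has an invariant $\K$-valued mean, whose norm is finite although it may exceed $1$. If instead the characteristic is a prime $p$ dividing $|G|$, then there is no invariant mean of any norm \cite[Subsection 3.2]{FF20}.

In this case the only non-trivial $p$-group treated in \cite{FF21} is $\Z/2\Z$, which is shown to be stable with a quadratic estimate. The proof uses the classification of involutions over finite local rings, and the corresponding classification for other $p$-groups is wild. The stability of finite groups in positive characteristic was left open in \cite[Section 7.4]{FF21}, and the problem is recorded again in \cite[Section 3]{GAGTA}. We are not aware of any later progress on it. \\

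From now on $\K$ has characteristic $p > 0$, so $\oo = \rr[[t]]$ for a finite field $\rr$. Our main result is that finite groups need not be stable.

\begin{theorem}
\label{main1}
Let $G$ be a finite group with a subgroup $E \cong (\Z/p\Z)^4$. For every $m \geq 2$ prime to $p$, there exist $n \geq 1$ and $\varphi : G \to \GL_n(\oo)$ such that
$$D(\varphi) \leq |t|^m \qquad \text{and} \qquad d_H(\varphi) = d_H(\varphi|_E) = |t|.$$
In particular, $G$ is not $\GL(\oo)$-stable.
\end{theorem}

The distance $|t|$ is the largest possible. Indeed, if $D(\varphi) < 1$ then the constant term of $\varphi$ is a homomorphism to $\GL_n(\rr) \leq \GL_n(\oo)$. \\

The absence of a mean is not by itself enough to cause instability. The next theorem covers all cyclic groups, and more generally all groups of finite representation type in characteristic $p$.

\begin{theorem}
\label{main2}
Let $G$ be a finite group with a cyclic Sylow $p$-subgroup of order $q > 1$. Then $G$ is $\GL(\oo)$-stable. More precisely, for every $l \geq 1$:
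\begin{enumerate}
\item If $D(\varphi) \leq |t|^{q^2 l}$, then $d_H(\varphi) \leq |t|^l$.
\item There exists $\varphi$ with $D(\varphi) \leq |t|^{q l}$ and $d_H(\varphi) \geq |t|^l$.
\end{enumerate}
\end{theorem}

So for these groups the estimate is polynomial and, in contrast with characteristic $0$, never linear. The two theorems do not amount to a full classification: groups of $p$-rank $2$ or $3$, and groups with generalized quaternion Sylow subgroups, are not covered (Question \ref{q rank}). \\

Two ideas from \cite{FF20} guide the proofs. The first is that a mean of large norm is good enough, provided that the norm is controlled. Although $G$ has no scalar mean, a suitable lattice in its regular representation carries an operator-valued one, and this leads to a result valid for all finite groups. Let $\sigma : G \to \GL_{|G|}(\rr)$ denote the semisimplification of the regular representation.

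\begin{theorem}
\label{main3}
Let $G$ be a finite group, and let $N$ be the Loewy length of $\rr G$. If $D(\varphi) \leq |t|^{N l}$ for some $l \geq 1$, then $d_H(\varphi \otimes \sigma) \leq |t|^l$.
\end{theorem}

Note that $\varphi$ is a direct summand of $\varphi \otimes \sigma$, and that for a $p$-group $\varphi \otimes \sigma$ is the sum of $|G|$ copies of $\varphi$. Thus the obstruction behind Theorem \ref{main1} can disappear under taking multiples. For this reason we construct the examples directly on $G$, instead of inducing them from $E$. \\

The second idea is that, by the ultrametric inequality, an approximate identity is an exact identity in a quotient, so that correcting it is a lifting problem. In \cite[Subsection 9.2]{FF20} this is used to identify $\K$-valued quasimorphisms with homomorphisms to $\K/\oo$. In positive characteristic these always lift, because the projection has an additive section. Our lifting problem is along $\GL_n(\oo) \to \GL_n(\oo/t^k\oo)$, and it is non-linear.

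To obstruct it, we turn it into a lifting problem for sheaves. A representation of $G$ gives a periodic complex of vector bundles on $\PP^3$, by the construction of Carlson \cite{Carlson} and Friedlander--Pevtsova \cite{FP}. Following Benson--Pevtsova \cite{BP} and Avramov--Iyengar \cite{AI}, we realize any sheaf, up to a finite pullback, as the cohomology of such a complex. In general, a lift of the representation does not give a lift of the sheaf. The main point is that it does if the sheaf has only scalar endomorphisms of low degree and the dimension of the representation is prime to $p$ (Proposition \ref{rigid}). We then build such a sheaf with a singularity that cannot be lifted. \\

\textbf{Outline.} Section \ref{preli} translates stability into a statement about lattices. Theorem \ref{main3} is proved in Section \ref{s_tensor}, and Theorem \ref{main2} in Section \ref{s_cyclic}. Section \ref{s_sheaves} sets up the passage between lattices and sheaves, which is used in Section \ref{s_unstable} to prove Theorem \ref{main1}. The last two sections do not depend on Sections \ref{s_tensor} and \ref{s_cyclic}.

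\section{Preliminaries}
\label{preli}

\textbf{Notations and conventions.} Throughout, $\rr$ is a finite field of characteristic $p$, $\oo = \rr[[t]]$, $\K = \rr((t))$ and $\oo_k := \oo/t^k \oo$. The letter $G$ denotes a finite group. For a module, complex or sheaf $M$ we abbreviate $M/t^k M$ to $M/t^k$. The \emph{Loewy length} of a finite-dimensional $\rr$-algebra $A$ with radical $J$ is the least $N$ such that $J^N = 0$. Since $\rr$ is perfect, the Wedderburn--Malcev Theorem gives a semisimple subalgebra $S$ with $A = S \oplus J$.

\begin{definition}
Let $A$ be a finite-dimensional $\rr$-algebra, and let $B$ be $\oo$ or $\oo_k$. An \emph{$A$-lattice over $B$} is a $(B \otimes_\rr A)$-module that is free of finite rank over $B$. When $A = \rr G$ we call it a \emph{$G$-lattice}. An $A$-lattice over $\oo_k$ \emph{lifts} if it is isomorphic to $L/t^k$ for an $A$-lattice $L$ over $\oo$.
\end{definition}

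\begin{lemma}
\label{dictionary}
A map $\varphi : G \to \GL_n(\oo)$ satisfies $D(\varphi) \leq |t|^k$ if and only if its reduction defines a $G$-lattice $M$ over $\oo_k$, and every $G$-lattice over $\oo_k$ arises in this way. In this case, for $1 \leq l \leq k$, we have $d_H(\varphi) \leq |t|^l$ if and only if $M/t^l$ lifts.
\end{lemma}

\begin{proof}
Two matrices over $\oo$ are at distance at most $|t|^k$ exactly when they are congruent modulo $t^k$. Moreover $\GL_n(\oo) \to \GL_n(\oo_k)$ is surjective. This allows us to lift the matrices of a $G$-lattice over $\oo_k$, as well as the matrix of an isomorphism $M/t^l \cong L/t^l$.
\end{proof}

Projective summands can be cancelled:

\begin{lemma}
\label{cancel}
Let $M, Y$ be $G$-lattices over $\oo_l$, with $Y$ projective over $\oo_l G$. If $M \oplus Y$ lifts, then so does $M$.
\end{lemma}

\begin{proof}
Let $L/t^l \cong M \oplus Y$. Lifting idempotents, write $Y = \tilde{Y}/t^l$ for a projective $\oo G$-module $\tilde{Y}$. The inclusion $Y \to L/t^l$ lifts to a map $\tilde{Y} \to L$. This map is injective modulo $t$, so its cokernel has no $t$-torsion. The cokernel is therefore a lattice, and it reduces to $M$.
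\end{proof}

\section{Stability after enlarging the dimension}
\label{s_tensor}

We begin with the shortest argument. Passing to the regular representation to correct an almost-representation is a classical device (see for instance \cite{GH}). What is particular to our setting is that the regular representation can be rescaled until it is close to $\sigma$.

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\rr G = S \oplus J$, and choose left $S$-submodules $V_j$ with $J^j = V_j \oplus J^{j+1}$. Let $\lambda$ be the left regular representation on $\K G$, and set
$$X := \bigoplus_{j = 0}^{N-1} t^{-jl} \oo \otimes_\rr V_j, \qquad \text{so that} \qquad \oo G \subseteq X \subseteq t^{-(N-1)l} \oo G.$$
Then $SX \subseteq X$ and $JX \subseteq t^l X$. Therefore $X$ is $G$-invariant, and $\lambda \equiv \sigma$ modulo $t^l$ in the basis of $X$ obtained by rescaling bases of the $V_j$.

Given $\varphi : G \to \GL_n(\oo)$, define an action of $G$ on $\K^n \otimes \K G$ by
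$$\psi(h)(v \otimes g) := \varphi(hg)\varphi(g)^{-1} v \otimes hg.$$
This is a homomorphism for any $\varphi$. If $D(\varphi) \leq |t|^{Nl}$, then $\psi(h) - \varphi(h) \otimes \lambda(h)$ sends $\oo^n \otimes \oo G$ into $t^{Nl} (\oo^n \otimes \oo G)$, and hence it sends $\oo^n \otimes X$ into $t^l (\oo^n \otimes X)$. So $\psi$ preserves the lattice $\oo^n \otimes X$, on which $\psi \equiv \varphi \otimes \lambda \equiv \varphi \otimes \sigma$ modulo $t^l$.
\end{proof}

\begin{remark}
The coordinate projection $\pi : \K G \to \K \cdot 1$ satisfies $\sum_g \lambda(g) \pi \lambda(g)^{-1} = 1$. Its conjugates are the weights of the operator-valued mean mentioned in the introduction. Their norm with respect to $X$ is at most $|t|^{-(N-1)l}$, which is exactly the precision lost in the proof.
\end{remark}

\section{Groups with cyclic Sylow subgroups}
\label{s_cyclic}

In this section we prove Theorem \ref{main2}. We first show that almost nilpotent actions are close to nilpotent ones, and then reduce to this case by local representation theory.

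\subsection{Truncated algebras}

Let $S$ be a finite-dimensional semisimple $\rr$-algebra, $V$ a finite-dimensional $S$-bimodule, and $T := \bigoplus_{j \geq 0} V^{\otimes j}$ its tensor algebra over $S$. We say that the quotient $T / \bigoplus_{j \geq N} V^{\otimes j}$ is \emph{truncated of length $N$}. The basic example is $\rr[x]/(x^q)$, the group algebra of a cyclic $p$-group of order $q$.

The next proof uses a change of lattice modelled on Rota's change of norm \cite{Rota}.

\begin{proposition}
\label{truncated}
Let $A$ be truncated of length $N$, and let $M$ be an $A$-lattice over $\oo_{N^2 l}$. Then $M/t^l$ lifts.
\end{proposition}

\begin{proof}
The ring $\oo \otimes S$ is a product of matrix rings over discrete valuation rings with uniformizer $t$. Hence $S$-lattices are projective, they lift, and the elementary divisor theorem holds for them. Set $s := Nl$, and write $M = L/t^{Ns}$ for an $S$-lattice $L$ over $\oo$. If $N = 1$ we are done, so let $N \geq 2$.

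By projectivity, the action $V \otimes_S M \to M$ lifts to an $(\oo \otimes S)$-linear map $\mu : V \otimes_S L \to L$. This makes $L$ a $T$-module with $V^N L \subseteq t^{Ns} L$. The $S$-lattice
$$L' := \sum_{j = 0}^{N-1} t^{-js} V^j L \subseteq \K \otimes_\oo L$$
then satisfies $V L' \subseteq t^s L'$ and $L \subseteq L' \subseteq t^{-(N-1)s} L$. Set $w := (N-1)l$, so that $(N-1)s = Nw$. By the elementary divisor theorem there are $S$-lattices $L_e$, possibly zero, such that
$$L = \bigoplus_{e = 0}^{Nw} L_e, \qquad L' = \bigoplus_{e = 0}^{Nw} t^{-e} L_e.$$
The inclusion $VL' \subseteq t^s L'$ says that the component $V \otimes_S L_e \to L_{e'}$ of $\mu$ has image in $t^{s + e - e'} L_{e'}$. As $s - w = l$, this component vanishes modulo $t^l$ whenever $e' \leq e + w$. \\

Partition $[0, Nw]$ into the $N$ intervals $I_1 := [0, w]$ and $I_i := ((i-1)w, iw]$ for $2 \leq i \leq N$. Let $\mu'$ be obtained from $\mu$ by deleting all components with $e \in I_i$, $e' \in I_{i'}$ and $i' \leq i$. Each of these has $e' \leq e + w$, so $\mu' \equiv \mu$ modulo $t^l$. Under $\mu'$ the action of $V$ strictly increases the index of the interval, so $V^{\otimes N}$ acts as zero. Thus $(L, \mu')$ is an $A$-lattice that lifts $M/t^l$.
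\end{proof}

\subsection{Reduction to a normalizer}

Let $G$ have a cyclic Sylow $p$-subgroup $P$ of order $q > 1$. Let $P_1 \leq P$ be the subgroup of order $p$, and let $H := N_G(P_1) \geq P$. The following is a standard instance of the Green correspondence.

\begin{lemma}
\label{green}
A $G$-lattice over $\oo_l$ lifts if its restriction to $H$ does. An $H$-lattice over $\oo_l$ lifts if its induction to $G$ does.
\end{lemma}

\begin{proof}
The normal subgroup $P_1$ lies in every Sylow $p$-subgroup of $H$, so it is the only subgroup of $H$ of order $p$. It follows that $H \cap gHg^{-1}$ has order prime to $p$ for $g \notin H$. By the Mackey formula, for an $H$-lattice $M$, the lattice $\Res \Ind M$ is the sum of $M$ and a projective module.

Since $[G : H]$ is prime to $p$, we have $\rr[G/H] = \rr \oplus Y$. By the previous paragraph $Y$ is projective over $H$, hence over $G$. So for a $G$-lattice $M$, the lattice $\Ind \Res M \cong M \oplus (M \otimes_\rr Y)$ is again the sum of $M$ and a projective module. Induction and restriction commute with reduction, and so both statements follow from Lemma \ref{cancel}.
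\end{proof}

An automorphism of $P$ of order prime to $p$ that fixes $P_1$ pointwise is trivial. So by Burnside's Transfer Theorem $C_G(P_1)$ has a normal $p$-complement $O$, which is then normal in $H$. Therefore $H/O \cong P \rtimes C$, where $C \cong H/C_G(P_1)$ is cyclic of order dividing $p - 1$. In particular $H$ is $p$-solvable, and the following results apply to it.

\begin{theorem}[Kukharev--Puninski \cite{KP}, Tsushima \cite{Tsushima}]
\label{serial}
Let $H$ be a finite $p$-solvable group with a cyclic Sylow $p$-subgroup of order $q$. Then every indecomposable projective $\rr H$-module has a unique composition series, and $\rr H$ has Loewy length at most $q$.
\end{theorem}

\begin{corollary}
\label{blocks}
Every block of $\rr H$ is truncated of length at most $q$.
\end{corollary}

\begin{proof}
Let $A = S \oplus J$ be a block. It is a connected self-injective serial algebra, so all of its indecomposable projective modules have the same length $N \leq q$ \cite[Section IV.2]{ARS}. Choose an $S$-bimodule complement $V$ of $J^2$ in $J$. The corresponding truncated algebra $A'$ of length $N$ surjects onto $A$.

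For each primitive idempotent $e \in S$, the $S$-module $Ve \cong Je/J^2e$ is simple or zero. By induction the same holds for $V^{\otimes j} e$. So $A'e$ has length at most $N$, which is the length of $Ae$, and $A' \to A$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
$1.$ Let $M$ be a $G$-lattice over $\oo_{q^2 l}$. Its restriction to $H$ is a sum of lattices for the blocks of $\rr H$. By Corollary \ref{blocks} and Proposition \ref{truncated}, the reduction modulo $t^l$ of each summand lifts. Hence $M/t^l$ lifts by Lemma \ref{green}, and Lemma \ref{dictionary} gives the estimate. \\

$2.$ The group $C$ acts semisimply on the radical of $\rr P$. So this radical has a generator $x$ with $cxc^{-1} = \chi(c) x$ for a character $\chi : C \to \rr^\times$, and $\rr[P \rtimes C] = \rr[x]/(x^q) \rtimes C$. Let $M$ be the free $\oo_{ql}$-module with basis $(e_c)_{c \in C}$. We let $C$ act by translation, and set $x e_c := t^l \chi(c)^{-1} e_c$. Then $M$ is a $(P \rtimes C)$-lattice, and so an $H$-lattice.

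Suppose that $L$ lifts $M/t^{l+1}$. The group $O$ has order prime to $p$ and acts trivially on $L/t$, so it acts trivially on $L$. But then $x$ acts on $L$ as $t^l$ times an invertible matrix, which contradicts $x^q = 0$. By Lemma \ref{green}, $(\Ind M)/t^{l+1}$ does not lift either, and we apply Lemma \ref{dictionary} to $\Ind M$.
\end{proof}

\begin{question}
Can $q^2$ be replaced by $q$ in the first item of Theorem \ref{main2}?
\end{question}

\section{Lattices and sheaves}
\label{s_sheaves}

For the rest of the paper, fix a subgroup $E = \langle g_0, \ldots, g_3 \rangle \cong (\Z/p\Z)^4$ of $G$. Set $a_j := g_j - 1$, so that $\rr E = \rr[a_0, \ldots, a_3]/(a_0^p, \ldots, a_3^p)$. For $B = \oo$ or $\oo_k$, let $\PP_B := \operatorname{Proj} B[x_0, \ldots, x_3]$.

\subsection{The periodic complex}

This subsection recalls a construction from \cite{Carlson, FP}, with coefficients in $B$. Let $M$ be an $E$-lattice over $B$, for instance the restriction of a $G$-lattice. The element $\theta := \sum x_j a_j$ satisfies $\theta^p = 0$. It therefore defines a complex of vector bundles on $\PP_B$:
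$$C(M) : \qquad \cdots \xrightarrow{\theta^{p-1}} M \otimes \cL_0 \xrightarrow{\ \theta \ } M \otimes \cL_1 \xrightarrow{\theta^{p-1}} M \otimes \cL_2 \xrightarrow{\ \theta \ } \cdots,$$
where $\cL_{2i} := \cO(ip)$ and $\cL_{2i+1} := \cO(ip + 1)$. We denote its cohomology sheaves by $\cH^i(M)$. The functor $C$ is exact and commutes with reduction modulo $t^l$. We have $\cH^{i+2}(M) = \cH^i(M)(p)$, and $\cH^i(B) = \cL_i$ for the trivial lattice.

On the chart $x_j \neq 0$, the element $\tau := \theta/x_j$ can replace $a_j$ as a generator of $\cO E$. So $\cO E$ and $\cO G$ are free over $\Lambda := \cO[\tau]/(\tau^p)$, and $C(M)$ is the usual complex computing the Tate cohomology of $\Lambda$. In particular $C(M)$ is acyclic if $M$ is projective. By taking total complexes, $\cH^\bullet$ extends to a cohomological functor on the bounded derived category of $G$-lattices, which vanishes on bounded complexes of projective modules. \\

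A class $\zeta \in H^{2d}(E, \rr)$ gives a morphism $B \to B[2d]$, and so maps $\cL_i \to \cL_i(dp)$. On each chart $\zeta$ restricts to an element of $\Ext^{2d}_\Lambda(\cO, \cO) = \cO \cdot u^d$, where $u$ is the class inducing the periodicity. Hence all these maps are given by a single form $f_\zeta \in \rr[x_0, \ldots, x_3]$ of degree $dp$, and $\zeta \mapsto f_\zeta$ is a ring homomorphism on even cohomology. For a class of $G$, we define $f_\zeta$ by first restricting to $E$.

\begin{lemma}
\label{finite map}
There exist $d \geq 1$ and $\zeta_0, \ldots, \zeta_3 \in H^{2d}(G, \rr)$ such that $f := (f_{\zeta_0} : \cdots : f_{\zeta_3})$ is a finite flat morphism $\PP_\rr \to \PP_\rr$ that fixes the point $o := (1 : 0 : 0 : 0)$.
\end{lemma}

\begin{proof}
Let $A_j := \rr[a_j]/(a_j^p)$, seen as a quotient of $\rr E$. The two connecting maps associated to the extension $0 \to \rr \to A_j \xrightarrow{a_j} A_j \to \rr \to 0$ compose to $x_j^p$. So $x_j^p$ is the form attached to a class of $E$.

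By the Evens--Venkov Theorem \cite{Evens}, $H^\bullet(E, \rr)$ is a finitely generated module over the even part of $H^\bullet(G, \rr)$, which is a finitely generated algebra. Thus $\rr[x_0, \ldots, x_3]$ is finite over the subring of forms coming from $G$. By graded Noether normalization, this subring contains four forms of the same positive degree without common zeros. They define a finite surjective morphism between smooth varieties, which is therefore flat. A linear change of the $\zeta_j$ ensures that it fixes $o$.
\end{proof}

We fix these classes, and also write $f$ for the base change to $\PP_B$. The homogeneous coordinates on the target of $f$ will be denoted by $z_0, \ldots, z_3$.

\subsection{From sheaves to lattices}

The next proposition adapts the realization theorems of \cite{BP, AI} to the ring $\oo_k$.

\begin{proposition}
\label{realize}
Let $\cN$ be a coherent sheaf on $\PP_{\oo_k}$ that is flat over $\oo_k$, and let $m$ be the generic rank of $\cN/t$. Then there exist a $G$-lattice $M$ over $\oo_k$ and $c \in \Z$ such that $\rk M \equiv m$ modulo $p$, and
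$$\cH^i(M/t^l) \cong f^*(\cN/t^l)(c) \otimes \cL_i \qquad \text{for all } i \in \Z \text{ and } 1 \leq l \leq k.$$
\end{proposition}

\begin{proof}
Let $U$ be a resolution of $\rr$ by finitely generated free $\rr G$-modules, placed in non-positive degrees, and represent each $\zeta_j$ by a chain map $U \to U[2d]$. Then $Q := U^{\otimes 4}$ is another such resolution. Let $z_j$ act on $Q$ by applying the $j$-th chain map to the $j$-th factor. These four operators represent the $\zeta_j$, and they commute because they have even degree. \\

For $j_0$ large, the graded $\oo_k[z_0, \ldots, z_3]$-module $\bigoplus_{j \geq j_0} H^0(\cN(j))$ is finitely generated and flat over $\oo_k$. Its minimal graded free resolution $F_\bullet$ therefore remains a resolution modulo each $t^l$. Taking $l = 1$ shows that $F_\bullet$ is finite.

In $F_\bullet$, replace each rank one summand generated in degree $j$ by the complex $\oo_k \otimes Q[-2dj]$, and each matrix entry by the corresponding polynomial in the operators $z_0, \ldots, z_3$. Let $X$ be the total complex. It is a bounded above complex of finitely generated free $\oo_k G$-modules. It has a finite filtration whose quotients are sums of shifts of $\oo_k \otimes Q$. So each $X/t^l$ has bounded cohomology, and the Euler characteristic of $X/t$ is $\sum (-1)^s \rk F_s = m$.

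Choose an even $n$ such that all $X/t^l$ are exact in degrees at most $-n$, and let $M$ be the cokernel of $X^{-n-1} \to X^{-n}$. Then $X^{\leq -n}$ is a free resolution of $M$ that remains a resolution modulo $t$, so $M$ is a lattice. The complex $X$ is quasi-isomorphic to the bounded complex
$$0 \to M \to X^{-n+1} \to X^{-n+2} \to \cdots,$$
and the same holds modulo $t^l$. All terms other than $M$ are free over $\oo_k G$, so their ranks are divisible by $p$. It follows that $\rk M \equiv m$ modulo $p$, and that $\cH^i(X/t^l) \cong \cH^{i+n}(M/t^l)$. \\

It remains to compute $\cH^i(X/t^l)$. We have
$$\cH^i(\oo_l \otimes Q[-2dj]) = \cL_i(-dpj) = f^*\cO(-j) \otimes \cL_i,$$
and the operators $z_0, \ldots, z_3$ act on these sheaves as $f_{\zeta_0}, \ldots, f_{\zeta_3}$. So in the spectral sequence of the filtration, the $i$-th row of the first page is obtained by sheafifying $F_\bullet/t^l$, pulling back along $f$ and tensoring with $\cL_i$. Since $f$ is flat, this row is a resolution of $f^*(\cN/t^l) \otimes \cL_i$. The second page thus has a single column, and $\cH^i(X/t^l) \cong f^*(\cN/t^l) \otimes \cL_i$. This proves the statement with $c = -np/2$.
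\end{proof}

\subsection{From lifts of lattices to lifts of sheaves}

If $L$ is a lattice over $\oo$, then $\cH^i(L)$ may have $t$-torsion, in which case it is not a flat deformation of $\cH^i(L/t)$. This happens for the lattice $X$ of Section \ref{s_tensor}. The following criterion rules it out.

\begin{proposition}
\label{rigid}
Let $L$ be an $E$-lattice over $\oo$ of rank prime to $p$. Suppose that $\cH^i(L/t) \cong \cF \otimes \cL_i$ for all $i$, where $\cF$ is a coherent sheaf on $\PP_\rr$ such that every non-zero map $\cF \to \cF(j)$ with $1 \leq j < p$ is an isomorphism at the generic point. Then $\cH^i(L)$ has no $t$-torsion, and $\cH^i(L)/t^l \cong \cH^i(L/t^l)$, for all $i$ and $l$.
\end{proposition}

\begin{proof}
The long exact sequence
$$\cdots \to \cH^i(L) \xrightarrow{\ t \ } \cH^i(L) \to \cH^i(L/t) \to \cH^{i+1}(L) \to \cdots$$
is an exact couple. We claim that all differentials of the associated Bockstein spectral sequence vanish.

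Otherwise, let $d_s$ be the first non-zero one. The $s$-th page equals the first, so for some $i$ we get a non-zero map $d_s : \cF \otimes \cL_i \to \cF \otimes \cL_{i+1}$. Since $\cL_{i+1} \otimes \cL_i^{-1}$ is $\cO(1)$ or $\cO(p-1)$, this is an isomorphism at the generic point $\eta$ of $\PP_\rr$. By periodicity the same holds in all degrees of the same parity as $i$, so the next page vanishes at $\eta$. Then $t$ acts surjectively on each $t^s \cH^j(L)_\eta$, and these modules are zero by Nakayama's Lemma.

Hence $C(L)$ is acyclic over the function field of $\PP_\oo$. Over this field $\ker \theta = \im \theta^{p-1}$, which means that all Jordan blocks of $\theta$ have size $p$. This contradicts the assumption on the rank, and proves the claim. \\

By the claim, at each point of $\PP_\rr$, an element of the stalk of $\cH^i(L)$ that is killed by $t$ is divisible by every power of $t$. By Krull's Intersection Theorem it is zero. The last statement now follows from the long exact sequence for multiplication by $t^l$.
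\end{proof}

\section{Unstable finite groups}
\label{s_unstable}

We now prove Theorem \ref{main1}. We first construct a local obstruction, and then place it inside a sheaf to which Proposition \ref{rigid} applies.

\subsection{The local obstruction}

Pulling back along $f$ will replace a module by several copies of it, so we need an obstruction that survives direct sums. We obtain one by comparing the determinants of an operator on generators and on relations, in the spirit of the joint torsion of Carey and Pincus \cite{CP}.

\begin{lemma}
\label{local}
For every $m \geq 2$ there exists an $\oo_m[[x, y]]$-module $W$, generated by $m$ elements and free of finite rank over $\oo_m$, with the following property. If $\tilde{W}$ is an $\oo[[x, y]]$-module that is free of finite rank over $\oo$, then $\tilde{W}/t^2$ is not isomorphic to $(W/t^2)^{\oplus e}$ for any $e \geq 1$.
\end{lemma}

\begin{proof}
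Let $\Pi$ be the permutation matrix of an $m$-cycle. Over $A := \oo[[x]]$, consider the matrices
$$\Delta := \diag(x, x^2, \ldots, x^m), \qquad Y := \Delta + t \Pi.$$
The characteristic polynomial of $Y$ is $\prod_i (z - x^i) - t^m$, so $\det(x^j I - Y) = -t^m$ for $1 \leq j \leq m$. Let $\Phi$ be the matrix whose $j$-th column is the $j$-th column of the adjugate of $x^j I - Y$. Then
$$Y \Phi = \Phi \Delta + t^m I.$$
Modulo $t$, the matrix $\Phi$ is diagonal with non-zero entries $\prod_{i \neq j} (x^j - x^i)$. Therefore $\Phi$ is injective modulo every power of $t$, and
$$W := (A/t^m)^m / \Phi (A/t^m)^m$$
is free of finite rank over $\oo_m$. The matrix $Y$ induces an endomorphism of $W$, which is nilpotent because the entries of $Y$ lie in the maximal ideal of $A$. We let $y$ act by this endomorphism. \\

Suppose that $\tilde{W}/t^2 \cong (W/t^2)^{\oplus e}$. Set $n := me$, and replace $\Pi, \Delta, Y, \Phi$ by the block sums of $e$ copies of themselves. Lift the presentation map $(A/t^2)^n \to \tilde{W}/t^2$ to a map $\pi : A^n \to \tilde{W}$, which is surjective by Nakayama's Lemma. Since $\tilde{W}$ has no $t$-torsion, $(\ker \pi)/t^2$ is identified with $\Phi(A/t^2)^n$. By Nakayama's Lemma again, $\ker \pi = \tilde{\Phi} A^n$ for a matrix $\tilde{\Phi} \equiv \Phi$ modulo $t^2$. In particular $\det \tilde{\Phi} \neq 0$.

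The map $y \pi - \pi Y$ takes values in $t^2 \tilde{W} = \pi(t^2 A^n)$. So there is a matrix $\tilde{Y} \equiv Y$ modulo $t^2$ with $\pi \tilde{Y} = y \pi$. It preserves $\ker \pi$, which gives a matrix $\tilde{\Delta}$ over $A$ such that
$$\tilde{Y} \tilde{\Phi} = \tilde{\Phi} \tilde{\Delta}.$$
Modulo $t^2$ this reads $\Phi \Delta = \Phi \tilde{\Delta}$, and so $\tilde{\Delta} \equiv \Delta$ modulo $t^2$.

Taking determinants, we have $\det \tilde{Y} = \det \tilde{\Delta}$ in $A$. Now set $x = 0$. Modulo $t^2$ we have $\tilde{Y}(0) \equiv t \Pi$ and $\tilde{\Delta}(0) \equiv 0$. So the first determinant has valuation exactly $n$, while the second is divisible by $t^{2n}$. This is a contradiction.
\end{proof}

\subsection{The sheaf}

Fix $m \geq 2$ prime to $p$, and let $W$ be as in Lemma \ref{local}. We regard $W$ as a sheaf on $\PP_{\oo_m}$ supported at $o$, by letting the local coordinates $y_j := z_j/z_0$ act as $y_1 = x$, $y_2 = y$ and $y_3 = 0$. Its generators give a surjection $\cO^m \to W$.

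Let $\lambda_1, \ldots, \lambda_m$ be the coordinate functionals on $\rr^m$, and let $\lambda_0$ be their sum. Choose distinct closed points $w_0, \ldots, w_m$ of $\PP_\rr$, all different from $o$. Let $Z_i \subset \PP_{\oo_m}$ be the base change of the subscheme of $\PP_\rr$ with ideal $\mm_{w_i}^p$. Then $\lambda_i$ gives a surjection $\cO^m \to \cO_{Z_i}$. Since the supports are disjoint, we obtain an exact sequence
\begin{equation}
\label{def N}
0 \to \cN \to \cO^m \to W \oplus \bigoplus_{i = 0}^m \cO_{Z_i} \to 0.
\end{equation}
The last two terms are flat over $\oo_m$. Therefore so is $\cN$, and the sequence remains exact after reducing modulo $t^l$ and pulling back along $f$.

\begin{lemma}
\label{scalar}
Let $\cF := f^*(\cN/t)$ and $1 \leq j < p$. Then every map $\alpha : \cF \to \cF(j)$ is the multiplication by a form of degree $j$.
\end{lemma}

\begin{proof}
The subsheaf $\cF \subseteq \cO^m$ equals $\cO^m$ outside a finite set, and sections of $\cO(j)$ extend across finite sets. So $\alpha$ is given by an $m \times m$ matrix of forms of degree $j$.

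Choose a point $v_i \in f^{-1}(w_i)$. The stalk of $\cF$ at $v_i$ consists of the germs $s$ with $\lambda_i(s) \in \mm_{w_i}^p \cO_{v_i}$. In particular it contains every constant vector $b \in \ker \lambda_i$. For such a $b$, the form $\lambda_i(\alpha b)$ vanishes to order at least $p$ at $v_i$. As its degree is less than $p$, it is zero.

It follows that $\lambda_i \alpha = h_i \lambda_i$ for some forms $h_0, \ldots, h_m$. The relation $\lambda_0 = \lambda_1 + \cdots + \lambda_m$ forces all the $h_i$ to coincide, and so $\alpha = h_0 I$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}
Let $M$ be the $G$-lattice over $\oo_m$ obtained by applying Proposition \ref{realize} to $\cN$. Its rank is congruent to $m$, hence prime to $p$. The lattice $M/t$ lifts to $\oo \otimes_\rr (M/t)$. So by Lemma \ref{dictionary} it suffices to show that $M/t^2$ does not lift as an $E$-lattice.

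Suppose by contradiction that $L$ is an $E$-lattice over $\oo$ with $L/t^2 \cong M/t^2$. By Lemma \ref{scalar}, Proposition \ref{rigid} applies to $L$, with the sheaf $\cF(c)$. Thus $\cH^0(L)$ has no $t$-torsion, and $\cH^0(L)/t^2 \cong f^*(\cN/t^2)(c)$. \\

Let $R$ be the completed local ring of $\PP_\oo$ at $o$, which is a power series ring in three variables over $\oo$. Via $f$, it is a free module of some rank $e \geq 1$ over $R_0 := \oo[[y_1, y_2, y_3]]$. Let $F$ be the completed stalk of $\cH^0(L)$ at $o$, and let $W_R := R \otimes_{R_0} W$. Then $F$ is a finitely generated $R$-module without $t$-torsion, and \eqref{def N} gives an exact sequence
\begin{equation}
\label{stalk}
0 \to F/t^2 \to (R/t^2)^m \to W_R/t^2 \to 0.
\end{equation}
Since $W_R/t^2$ is flat over $\oo_2$, this sequence remains exact modulo $t$. The ring $R/t$ has depth $3$ and $W_R/t$ has finite length, so
$$\Ext^1_R(F, R/t) \cong \Ext^1_{R/t}(F/t, R/t) \cong \Ext^2_{R/t}(W_R/t, R/t) = 0.$$
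Hence $t$ acts surjectively on $\Ext^1_R(F, R)$, which is zero by Nakayama's Lemma. It follows that the first map of \eqref{stalk} lifts to a map $\iota : F \to R^m$. \\

Let $\tilde{W}$ be the cokernel of $\iota$. As $\iota$ is injective modulo $t$, the module $\tilde{W}$ has no $t$-torsion. It is $t$-adically complete and $\tilde{W}/t$ is finite-dimensional, so $\tilde{W}$ is free of finite rank over $\oo$. Finally, as $\oo[[y_1, y_2]]$-modules,
$$\tilde{W}/t^2 \cong W_R/t^2 \cong (W/t^2)^{\oplus e}.$$
This contradicts Lemma \ref{local}.
\end{proof}

\subsection{Examples}

\begin{example}
The symmetric group $S_n$ is $\GL(\oo)$-stable for $n < 2p$, and it is unstable for $n \geq 4p$. The group $\operatorname{SL}_2(\mathbb{F}_{p^r})$ is stable for $r = 1$, and it is unstable for $r \geq 4$.
\end{example}

Since the obstruction is already visible on $E$, it also applies to infinite groups.

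\begin{corollary}
\label{infinite}
A residually finite group $\Gamma$ that contains $E \cong (\Z/p\Z)^4$ is not $\GL(\oo)$-stable.
\end{corollary}

\begin{proof}
Choose a finite quotient $\Gamma \to G$ that is injective on $E$, and compose it with the maps of Theorem \ref{main1}. The resulting maps have arbitrarily small defect, and their restrictions to $E$ are at distance at least $|t|$ from every homomorphism.
\end{proof}

\begin{example}
Corollary \ref{infinite} applies to the lamplighter group $(\Z/p\Z) \wr \Z$, and to the virtually free group $(\Z/p\Z)^4 * \Z$. By contrast, finitely generated virtually free groups are stable in characteristic $0$ \cite{FF21}.
\end{example}

The rank of $E$ entered the proof through the vanishing of $\Ext^2_{R/t}(W_R/t, R/t)$, and a different choice of sheaf would not lower it. Indeed, on the projective plane a torsion-free sheaf $\cF$ with only scalar endomorphisms has $\Ext^2(\cF, \cF) = 0$ by Serre duality, so all of its deformations lift. We do not know the answer in any of the remaining cases, the smallest of which is the Klein four-group.

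\begin{question}
\label{q rank}
Is there a $\GL(\oo)$-stable finite group whose Sylow $p$-subgroups are not cyclic?
\end{question}

\end{document}
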